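\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\HH}{\mathcal{H}}

\title{\Large\bf Uniqueness and global attraction of slow relay oscillations for plants with a convex impulse response}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A long-standing question about relay feedback is which linear plants settle into an oscillation that does not depend on their initial state. In the presence of dead time the answer is known for plants of first order. For plants of high or infinite order the available results are mainly local, or require a test to be carried out for the individual plant.

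We answer the question for the slow oscillations of all plants whose impulse response is decreasing and strictly convex after the dead time. This class contains every relaxation system of order at least two, the heat equation with a collocated sensor in any dimension, and fractional integrators. We show that there is exactly one slow cycle and that it attracts every slowly oscillating solution. No smallness condition is placed on the dead time, the hysteresis or the bias of the relay. In particular a relay experiment started from rest always converges, and without dead time every solution does. For relaxation systems with a spectral gap the switching times converge geometrically.
\end{abstract}

\section{Introduction and main result}

Linear systems under relay feedback have been studied since the early days of control theory; see Tsypkin \cite{tsypkin}. They describe thermostats, and they underlie the automatic tuning method of \AA str\"om and H\"agglund \cite{ah}, in which a controller is designed from the oscillation observed in a relay experiment. That method presupposes that the experiment settles into a well-defined cycle. This article proves that it does for a large class of plants of arbitrary order. We begin with the model.

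The plant turns an input $u$ into the output
\begin{equation}\label{plant}
y(t)=f(t)+\int_0^t g(t-s)u(s)\,\D s,\qquad t\ge0.
\end{equation}
The impulse response $g$ is locally integrable and vanishes on $(-\infty,L]$, where $L\ge0$ is the dead time. We write $G(x)=\int_0^xg(s)\,\D s$ for $0\le x\le\infty$. The function $f$ accounts for the initial state and for any constant load. It is assumed continuous, and of bounded variation on some half line, so that it has a limit $f_\infty$.

The relay has two values $u_-<0<u_+$ and two thresholds $\alpha\le\beta$. After rescaling $g$ we may suppose that $u_+-u_-=1$. Put
\[
(u_k,\theta_k)=(u_+,\beta)\ \text{ for even }k,\qquad (u_k,\theta_k)=(u_-,\alpha)\ \text{ for odd }k.
\]
From time $t_{k-1}$ the input is held at $u_k$ until the time
\[
t_k=\begin{cases}\inf\{t>t_{k-1}:y(t)>\beta\},&k\text{ even},\\
\inf\{t>t_{k-1}:y(t)<\alpha\},&k\text{ odd},\end{cases}
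\]
where $y$ is computed with the held input. The relay starts either low, with $t_0=0$ and $f(0)\ge\alpha$, or high, with $t_1=0$ and $f(0)\le\beta$. At every later switch we have $y(t_k)=\theta_k$. We speak of a \emph{solution} if the $t_k$ have no finite limit. With $h_k=t_k-t_{k-1}$, a solution is \emph{slowly oscillating} if $h_k>L$ for all large $k$.

Our assumption on the plant is that
\begin{equation}\label{C}
g\text{ is positive, decreasing and strictly convex on }(L,\infty).\tag{\textbf{C}}
\end{equation}
We also assume that the loop cannot slide and that the relay is strong enough to reach both thresholds, that is,
\begin{equation}\label{H}
L+\beta-\alpha>0\quad\text{and}\quad f_\infty+u_-G(\infty)<\alpha\le\beta<f_\infty+u_+G(\infty).\tag{\textbf{H}}
\end{equation}
The second requirement holds automatically when $G(\infty)=\infty$.

The main examples for \eqref{C} are the \emph{relaxation plants} (cf.\ Willems \cite{willems}), whose response is completely monotone and not constant. By Bernstein's theorem this means that
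\begin{equation}\label{bernstein}
g(L+t)=\int_{[0,\infty)}\e^{-\lambda t}\mu(\D\lambda),\qquad t>0,
\end{equation}
for a measure $\mu$ which charges $(0,\infty)$. Among them are the transfer functions $\e^{-Ls}\sum_{i=1}^n r_i/(s+\lambda_i)$ with $r_i>0$ and $\lambda_i\ge0$ not all zero, and the fractional integrators $\e^{-Ls}s^{-\gamma}$ with $0<\gamma<1$. Another example is the thermostat problem
\begin{equation}\label{heat}
v_t=\Delta v\ \text{ in }\Omega,\qquad \partial_\nu v+\sigma v=m\,u(t-L)\ \text{ on }\partial\Omega,\qquad y=\int_{\partial\Omega}mv,
\end{equation}
in a smooth bounded domain, with $\sigma\ge0$, $0\ne m\in L^2(\partial\Omega)$ and initial temperature in $H^1(\Omega)$. Here $\mu$ gives the mass $(\int_{\partial\Omega}m\psi_j)^2$ to the eigenvalue of each normalised eigenfunction $\psi_j$.

Equations for periodic solutions, and tests for their local stability, are classical \cite{tsypkin,astrom}. The question of when there is a unique cycle which attracts globally is discussed by \AA str\"om \cite{astrom}, and much less is known about it. First order plants with dead time are understood completely; see Fridman, Fridman and Shustin \cite{ffs} and Lin, Wang and Lee \cite{lwl}. Classes of second and third order plants without dead time are treated in \cite{rabi,jra}. Sufficient conditions for global stability were given by Megretski \cite{megretski}, by Varigonda and Georgiou \cite{vg} and, as matrix inequalities to be checked for a given plant, by Gon\c calves, Megretski and Dahleh \cite{gmd}.

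For distributed plants the subject goes back to Kolesov \cite{kolesov} and to Glashoff and Sprekels \cite{gs}. Periodic solutions of the integral equation were studied by Pr\"uss \cite{pruss} and Gripenberg \cite{gripenberg}. Existence and stability results for the heat equation can be found in \cite{fj,gt,ept}, and Gurevich and Tikhomirov \cite{gt} showed that unstable cycles can occur. The work closest to ours in its hypotheses is that of Tong, Grussler and Chong \cite{tgc1,tgc2}. They consider delayed monotone and convex responses in discrete time, and obtain conditions for the existence of unimodal oscillations together with bounds on their periods.

To state our result we need the following notion. For $a,b>L$, let $u_{a,b}$ be the function of period $a+b$ which equals $u_+$ on $[-a,0)$ and $u_-$ on $[0,b)$, and put
\[
y_{a,b}(t)=\beta+\int_\R\big(g(t-s)-g(-s)\big)u_{a,b}(s)\,\D s.
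\]
We call $(a,b)$ a \emph{slow cycle} if $y_{a,b}(-a)=y_{a,b}(b)=\alpha$ and
\begin{equation}\label{balance}
\begin{cases}
f_\infty+\int_\R g(-s)u_{a,b}(s)\,\D s=\beta&\text{if }G(\infty)<\infty,\\
u_+a+u_-b=0&\text{if }G(\infty)=\infty.
\end{cases}
\end{equation}

\begin{theorem}\label{main}
Assume \eqref{C} and \eqref{H}. Then there is exactly one slow cycle $(a^*,b^*)$. Every slowly oscillating solution satisfies
\[
h_{2n}\to a^*,\qquad h_{2n+1}\to b^*,\qquad y(t_{2n}+t)\to y_{a^*,b^*}(t)
\]
as $n\to\infty$, uniformly for $t$ in bounded intervals. The solution exists and is slowly oscillating in each of the following cases:
\begin{description}
\item[(i)] $\beta-\alpha>2G(2L)$ and $f$ is arbitrary, which includes every loop with $L=0$;
\item[(ii)] the plant starts from rest, that is, $f$ is constant;
\item[(iii)] $f(t)=y_0+\int_{-T}^0g(t-s)u(s)\,\D s$, where $T\ge L$ and the past input is any measurable function with values in $[u_-,u_+]$ which equals the initial value of the relay on $(-L,0)$.
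\end{description}
\end{theorem}

For instance, the thermostat \eqref{heat} with $L=0$ has a globally attracting cycle for every pair of thresholds allowed by \eqref{H}. For this example, and for relaxation plants of finite order, we also obtain a rate and an asymptotic phase.

\begin{theorem}\label{rate}
Assume \eqref{H}, and suppose that the plant is a relaxation plant with $\mu((0,\lambda_0))=0$ and $f(t)=f_\infty+O(\e^{-\lambda_0t})$ for some $\lambda_0>0$. Then for every slowly oscillating solution there are $t^*\in\R$ and $\chi\in(0,1)$ such that
\[
t_{2n}=t^*+n(a^*+b^*)+O(\chi^n),\qquad t_{2n+1}=t_{2n}+b^*+O(\chi^n).
\]
\end{theorem}

Two limits of Theorem \ref{main} should be noted. First, it says nothing about solutions which oscillate rapidly for ever. These have to be excluded, since rapidly oscillating periodic solutions exist already for first order plants \cite{ffs}. Second, it does not extend to all plants with a monotone response, as Remark \ref{counter} shows. For a symmetric relay the period is given by a single explicit equation, which we record in Corollary \ref{formula}.

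The paper is arranged as follows. Section \ref{bounds} establishes cases (i)--(iii) and bounds the times between switches. In Section \ref{conv} we compare two sequences of switching times. Their difference, taken with alternating signs, solves a renewal equation with variable coefficients, and convexity of $g$ makes these coefficients non-negative. Both theorems are deduced from this. A differentiation formula is proved in the appendix.

\section{Increments of the output and slow oscillations}\label{bounds}

From now on \eqref{C} and \eqref{H} are in force. For $x>L$ and $h\ge0$ we write
\[
c=\lim_{t\to\infty}g(t),\qquad \kappa(x)=g(x)-c,\qquad \varphi_h(x)=g(x)-g(x+h).
\]
The function $\kappa$ decreases strictly to zero. By strict convexity, so does $\varphi_h$ for each $h>0$.

Since $g$ need not be integrable, we work with increments of the output. For a measurable $u:\R\to[u_-,u_+]$ and $t'<t$, define
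\[
I_u(t',t)=\int_\R\big(g(t-s)-g(t'-s)\big)u(s)\,\D s.
\]
If the input in \eqref{plant} is extended by zero to negative times, then
\begin{equation}\label{incr}
y(t)-y(t')=f(t)-f(t')+I_u(t',t).
\end{equation}

\begin{lemma}\label{mono}
The integral $I_u(t',t)$ converges absolutely, and
\begin{equation}\label{modulus}
|I_u(t',t)|\le2G(L+t-t').
\end{equation}
If $u=u_+$ on $(t'-L,t-L)$, then
\begin{equation}\label{rise}
I_u(t',t)=cu_+(t-t')+\int_{-\infty}^{t'-L}\varphi_{t-t'}(t'-s)\big(u_+-u(s)\big)\,\D s.
\end{equation}
This is non-negative, and it is positive unless $u=u_+$ almost everywhere before $t'-L$. The same formula holds with $u_-$ in place of $u_+$, and the signs are then reversed.
\end{lemma}

\begin{proof}[\textbf{Proof}]
The kernel $g(t-s)-g(t'-s)$ vanishes for $s>t-L$. On $(t'-L,t-L)$ it is positive, with integral $G(L+t-t')$. For $s<t'-L$ it equals $-\varphi_{t-t'}(t'-s)$, with integral $c(t-t')-G(L+t-t')$. As $|u|\le1$, this gives \eqref{modulus}. The total integral of the kernel is $c(t-t')$, so \eqref{rise} follows on writing $u=u_+-(u_+-u)$.
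\end{proof}

The lemma justifies the name slow cycle. The increments of $y_{a,b}$ have period $a+b$, so $y_{a,b}$ itself is periodic once $y_{a,b}(-a)=y_{a,b}(b)$. It increases strictly on $[L-a,L]$ and decreases strictly on $[L,L+b]$. For a slow cycle it is therefore below $\beta$ on $(-a,0)$ and above $\alpha$ on $(0,b)$, as the relay requires.

\begin{lemma}\label{upper}
For every solution there is $H<\infty$ such that $h_k\le H$ for all $k$. In particular all the $t_k$ are finite. If $G(\infty)=\infty$, then moreover
\begin{equation}\label{mean}
\sup_{t\ge0}\Big|\int_t^{t+T}u(s)\,\D s\Big|=o(T)\qquad\text{as }T\to\infty.
\end{equation}
\end{lemma}

\begin{proof}[\textbf{Proof}]
Let $G(\infty)<\infty$. If $k$ is even and $h_k\ge T$, then
\[
\beta\ge y(t_{k-1}+T)\ge\inf_{t\ge T}f(t)+u_+G(T)+u_-\big(G(\infty)-G(T)\big).
\]
By \eqref{H} this fails for large $T$. Odd $k$ is treated in the same way.

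Now let $G(\infty)=\infty$. It is enough to prove \eqref{mean}, since $u_\pm\neq0$. We first check that $y$ is bounded. While the relay is high we have $y\le\beta$. An interval on which it is low begins with $y=\beta$ or $y=f(0)$. By Lemma \ref{mono}, $y-f$ rises by at most $2G(2L)$ during the first $L$ units of that interval and does not rise during the rest of it. As $f$ is bounded, $y$ is bounded above. The lower bound is symmetric.

We use the following theorem of Shea and Wainger \cite{sw}. If $g_0$ is non-negative, non-increasing and convex on $(0,\infty)$ and integrable on $(0,1)$, then the solution $r$ of $r+g_0*r=g_0$ belongs to $L^1(0,\infty)$. Take $g_0=g(L+\cdot)$. The Laplace transforms satisfy $\hat r=\hat g_0/(1+\hat g_0)$ and $\hat g_0(0+)=\infty$, so $\int_0^\infty r=1$. Hence, for any bounded $w$ vanishing on the negative half line,
\[
\Big|\int_t^{t+T}(w-r*w)\Big|\le2\|w\|_\infty\int_0^\infty|r(s)|\min(s,T)\,\D s=o(T).
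\]
The function $z=g_0*u=(y-f)(L+\cdot)$ is bounded, and $r*u=z-r*z$. Thus $u=(u-r*u)+(z-r*z)$, and \eqref{mean} follows.
\end{proof}

\begin{lemma}\label{exist}
In each of the cases {\rm(i)--(iii)} of Theorem \ref{main}, the solution exists and is slowly oscillating.
\end{lemma}

\begin{proof}[\textbf{Proof}]
In case (i), \eqref{incr} and \eqref{modulus} give for consecutive switches
\[
\beta-\alpha\le|f(t_k)-f(t_{k-1})|+2G(L+h_k).
\]
If the $t_k$ had a finite limit, the right side would tend to $2G(L)=0$. So there is no finite limit. The first term on the right then tends to zero, which forces $h_k>L$ for large $k$.

In cases (ii) and (iii) we may suppose that $L>0$. We include the past input in $u$ and let $u$ vanish before it. Then $y(t)-y(t')=I_u(t',t)$, and the strict form of Lemma \ref{mono} applies. Suppose that $u=u_k$ on $(t_k-L,t_k)$, say with $k$ odd. Then $y$ decreases strictly on $[t_k,t_k+L]$, so $y<\alpha\le\beta$ on $(t_k,t_k+L]$. Hence $h_{k+1}>L$, and the same property holds at $t_{k+1}$ if that time is finite. Even $k$ is symmetric.

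It remains to check the property at the first switch. In case (iii) it holds by assumption. In case (ii) it holds because $y$ is constant on $[0,L]$, so that no switch occurs before time $L$.
\end{proof}

\begin{lemma}\label{lower}
Every slowly oscillating solution satisfies $\liminf_{k\to\infty}h_k>L$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
Let $H>L$ be as in Lemma \ref{upper} and put $\delta=L\varphi_L(2H)$. By \eqref{H} we have $\beta-\alpha+\delta>0$. Let $k$ be large and even. The input equals $u_-$ on $(t_{k-2},t_{k-1})$ and $u_+$ on $(t_{k-3},t_{k-2})$, and both intervals are longer than $L$. By Lemma \ref{mono},
\[
I_u(t_{k-1},t_{k-1}+L)\le-\int_{t_{k-3}}^{t_{k-2}}\varphi_L(t_{k-1}-s)\,\D s\le-\delta,
\]
where all terms vanish if $L=0$. Thus $y(t_{k-1}+L)\le\alpha-\delta+o(1)$. Since $y(t_k)=\beta$, the bound \eqref{modulus} on $[t_{k-1}+L,t_k]$ gives
\[
\beta-\alpha+\delta\le2G(h_k)+o(1).
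\]
The same inequality holds for odd $k$. As $G$ is continuous and $G(L)=0$, the claim follows.
\end{proof}

\section{Convergence}\label{conv}

Fix $L<h_-<h_+<\infty$ and let $\HH=[h_-,h_+]^\Z$. Given $\h=(h_k)\in\HH$, choose times with $t_k-t_{k-1}=h_k$ and let $u=u_k$ on $[t_{k-1},t_k)$ for all $k\in\Z$. Define
\[
D_k(\h)=I_u(t_{k-1},t_k),\qquad Y_k(\h)=\int_\R g(t_k-s)u(s)\,\D s.
\]
The second quantity is used only when $G(\infty)<\infty$, and then $D_k=Y_k-Y_{k-1}$. For $j\le k$ put
\begin{equation}\label{Cdef}
C_{k,j}(\h)=\sum_{i\ge1}(-1)^{i-1}\kappa(t_k-t_{j-i}).
\end{equation}
Given two sequences $\h,\h'\in\HH$, we write
\[
e_k=(-1)^k(h'_k-h_k),\qquad C_{k,j}=\int_0^1C_{k,j}\big(\h+\zeta(\h'-\h)\big)\,\D\zeta,
\]
\[
w_k=C_{k,k}+c|u_k|,\qquad p_{k,j}=C_{k-1,j}-C_{k,j}\quad(j<k).
\]
The next lemma is a calculation, which is carried out in the appendix.

\begin{lemma}\label{diff}
For all $k\in\Z$,
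\begin{equation}\label{Ddiff}
D_k(\h')-D_k(\h)=w_ke_k-\sum_{j<k}p_{k,j}e_j.
\end{equation}
If $G(\infty)<\infty$, then also
\begin{equation}\label{Ydiff}
Y_k(\h')-Y_k(\h)=\sum_{j\le k}C_{k,j}e_j.
\end{equation}
\end{lemma}

Convexity determines the signs of these coefficients.

\begin{lemma}\label{signs}
There are $\varepsilon>0$ and a summable sequence $(\rho_n)_{n\ge1}$, independent of $\h,\h'\in\HH$, such that
\[
0\le C_{k,j}\le\kappa\big((k-j+1)h_-\big),\qquad 0\le p_{k,j}\le\rho_{k-j},
\]
and
\begin{equation}\label{column}
\varepsilon\le p_{j+1,j}\le\sum_{k>j}p_{k,j}=C_{j,j}\le w_j\le1/\varepsilon.
\end{equation}
\end{lemma}

\begin{proof}[\textbf{Proof}]
It suffices to prove the bounds for a single sequence in $\HH$ and then integrate over $\zeta$. The series \eqref{Cdef} is alternating and its terms decrease to zero. It therefore lies between zero and its first term, which is the first bound. Next,
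\[
C_{k-1,j}(\h)-C_{k,j}(\h)=\sum_{i\ge1}(-1)^{i-1}\varphi_{h_k}(t_{k-1}-t_{j-i})
\]
is a series of the same kind, because $\varphi_{h_k}$ is decreasing. It lies between zero and $\rho_{k-j}$, where $\rho_n=\varphi_{h_+}(nh_-)$. If $N$ is an integer with $Nh_-\ge h_+$, then $\rho_n\le g(nh_-)-g((n+N)h_-)$, so $(\rho_n)$ is summable.

For $k=j+1$ the last series is at least
\[
\varphi_{h_{j+1}}(h_j)-\varphi_{h_{j+1}}(h_j+h_{j-1}).
\]
This is a positive continuous function on $[h_-,h_+]^3$, so it is bounded away from zero. The sum in \eqref{column} telescopes to $C_{j,j}$, as $C_{k,j}\to0$ when $k\to\infty$. Finally $w_j\le\kappa(h_-)+c$.
\end{proof}

Passing from \eqref{Ydiff} to \eqref{Ddiff} is the differencing step of the Enestr\"om--Kakeya theorem, here with variable coefficients. By \eqref{column}, the resulting recursion moves the signed masses $w_je_j$ forward according to a substochastic matrix, and masses of opposite sign cancel when they meet. To exploit this we pass to limits of translates, as in the proof of the renewal theorem by Erd\H os, Feller and Pollard \cite{efp}. We use the notation
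\[
s_k^\pm=\sum_{j<k}p_{k,j}e_j^\pm,\qquad \eta_k=w_ke_k-s_k^++s_k^-,
\]
where $e_j^\pm$ are the positive and negative parts of $e_j$. Thus $\eta_k=D_k(\h')-D_k(\h)$, and
\begin{equation}\label{cancel}
w_k|e_k|\le s_k^++s_k^--2\min(s_k^+,s_k^-)+|\eta_k|.
\end{equation}

\begin{lemma}\label{key}
Suppose that $e_k=0$ for all sufficiently negative $k$, that $\sum_k|\eta_k|<\infty$, and that $|\sum_{k=m}^ne_k|\le B$ for some $B$ and all $m\le n$. Then $e_k\to0$ as $k\to\infty$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
By \eqref{column},
\[
\sum_{k\le n}(s_k^++s_k^-)\le\sum_{j\le n}w_j|e_j|<\infty.
\]
Summing \eqref{cancel} over $k\le n$ therefore gives $2\sum_k\min(s_k^+,s_k^-)\le\sum_k|\eta_k|$. In particular $\min(s_k^+,s_k^-)\to0$.

Choose $n_i\to\infty$ with $|e_{n_i}|\to\limsup_{k\to\infty}|e_k|$. Along a further subsequence, the translates $e_{n_i+k}$, $w_{n_i+k}$ and $p_{n_i+k,n_i+j}$ converge for all $j<k$, to limits $\bar e_k$, $\bar w_k$ and $\bar p_{k,j}$. Define $\bar s_k^\pm$ from these limits. Dominated convergence, with the majorant $(\rho_n)$, shows that for all $k\in\Z$
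\[
\bar w_k\bar e_k=\bar s_k^+-\bar s_k^-,\qquad \min(\bar s_k^+,\bar s_k^-)=0.
\]
We also retain $\varepsilon\le\bar p_{j+1,j}\le\sum_{k>j}\bar p_{k,j}\le\bar w_j\le1/\varepsilon$.

If $\bar e_j>0$, then $\bar s_{j+1}^+>0$, hence $\bar s_{j+1}^-=0$, and hence $\bar e_{j+1}>0$. A negative sign propagates in the same way. Consequently $(\bar e_k)$ cannot take both signs, and the bound on partial sums gives $\sum_k|\bar e_k|\le B$. The following sums are therefore finite:
\[
\sum_{k\le0}\bar w_k|\bar e_k|=\sum_{j<0}|\bar e_j|\sum_{j<k\le0}\bar p_{k,j}\le\sum_{j<0}\bar w_j|\bar e_j|.
\]
It follows that $\bar e_0=0$, which is the assertion.
\end{proof}

We identify a slow cycle $(a,b)$ with the sequence equal to $a$ at even indices and to $b$ at odd indices. This sequence satisfies $D_k=\theta_k-\theta_{k-1}$ for all $k$. When $G(\infty)<\infty$ it also satisfies $Y_k=\theta_k-f_\infty$.

\begin{lemma}\label{unique}
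There is at most one slow cycle.
\end{lemma}

\begin{proof}[\textbf{Proof}]
Let $(a,b)$ and $(a',b')$ be slow cycles, and choose $\HH$ to contain both. Then $e_0=a'-a$ and $e_1=b-b'$. The sequence $(e_k)$ and all the coefficients are unchanged when every index is shifted by two. Equation \eqref{Ddiff} with $k=0$ reads
\[
\Big(w_0-\sum_{i\ge1}p_{2i,0}\Big)e_0=\Big(\sum_{i\ge1}p_{0,1-2i}\Big)e_1.
\]
By \eqref{column}, both brackets are at least $\varepsilon$. So $e_0$ and $e_1$ are both positive, both negative or both zero.

If $G(\infty)=\infty$, then \eqref{balance} gives $u_+e_0+|u_-|e_1=0$. If $G(\infty)<\infty$, then \eqref{balance} and \eqref{Ydiff} give $\sum_{j\le0}C_{0,j}e_j=0$, with $C_{0,0}>0$. In either case $e_0=e_1=0$.
\end{proof}

We now compare a solution with its own shift by two switches.

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Consider a slowly oscillating solution, with input $u$ extended by zero to negative times. By Lemmas \ref{upper} and \ref{lower} there are $k_1\ge2$ and $h_->L$ such that $h_-\le h_k\le H$ for $k>k_1$. Define
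\[
\tilde h_k=h_k\quad(k>k_1),\qquad \tilde h_k=H/|u_k|\quad(k\le k_1).
\]
Then $\tilde\h\in\HH$ for a suitable $h_+$. Let $\tilde u$ be the input belonging to $\tilde\h$, placed so that it agrees with $u$ after $\tau=t_{k_1}$. Before $\tau$ it is periodic with mean zero, so
\[
V=\sup_{s\le\tau}\Big|\int_s^\tau(u-\tilde u)\Big|<\infty.
\]

For $k\ge k_1+2$ put $\xi_k=\theta_k-\theta_{k-1}-D_k(\tilde\h)$. By \eqref{incr},
\[
\xi_k=f(t_k)-f(t_{k-1})-\int_{-\infty}^\tau\varphi_{h_k}(t_{k-1}-s)\big(u(s)-\tilde u(s)\big)\,\D s.
\]
The factor $\varphi_{h_k}(t_{k-1}-s)$ is positive and increasing in $s$. The second mean value theorem thus gives
\begin{equation}\label{xi}
|\xi_k|\le|f(t_k)-f(t_{k-1})|+V\big(g(t_{k-1}-\tau)-g(t_k-\tau)\big),
\end{equation}
and so $\sum_k|\xi_k|<\infty$.

Apply Lemma \ref{key} to $\tilde\h$ and the sequence $h'_k=\tilde h_{k+2}$. Here
\[
e_k=(-1)^k(\tilde h_{k+2}-\tilde h_k)
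\]
vanishes for $k\le k_1-2$, and its partial sums telescope and are bounded. Since $D_k(\h')=D_{k+2}(\tilde\h)$, we have $\eta_k=\xi_k-\xi_{k+2}$ for $k\ge k_1+2$, while $\eta_k=0$ for $k\le k_1-2$. The lemma therefore yields
\begin{equation}\label{shift}
h_{k+2}-h_k\to0.
\end{equation}

Let $(a,b)$ be the limit of $(h_{2n},h_{2n+1})$ along a subsequence, so that $a,b\ge h_->L$. By \eqref{shift}, along this subsequence $u(t_{2n}+s)\to u_{a,b}(s)$ for almost every $s\in\R$. Then \eqref{incr} and dominated convergence give $y(t_{2n}+t)\to y_{a,b}(t)$. By \eqref{modulus} the convergence is uniform on bounded intervals. Evaluating at $t=-h_{2n}$ and $t=h_{2n+1}$ shows that $y_{a,b}(-a)=y_{a,b}(b)=\alpha$.

If $G(\infty)<\infty$, we obtain \eqref{balance} by passing to the limit in \eqref{plant} at $t=t_{2n}$. If $G(\infty)=\infty$, then \eqref{mean} gives $\int_0^Tu_{a,b}=o(T)$, which is again \eqref{balance}. Thus $(a,b)$ is a slow cycle. By Lemma \ref{unique} all subsequential limits coincide, and the asserted convergence follows.

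Cases (i)--(iii) are Lemma \ref{exist}. Applying that lemma with $f\equiv f_\infty$, and an admissible initial position of the relay, produces a slowly oscillating solution. Hence a slow cycle exists.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{rate}}]
We keep the notation of the last proof, but now compare the slow cycle $\h^*\in\HH$ with $\h'=\tilde\h$. Put $q=\e^{-\lambda_0h_-}$. By \eqref{bernstein} we have $\kappa(t)=O(\e^{-\lambda_0t})$, so \eqref{xi} gives $\eta_k=-\xi_k=O(q^k)$. For any sequence in $\HH$,
\[
C_{k,j}(\h)=\int_{[\lambda_0,\infty)}\e^{-\lambda(t_k-L)}\sum_{i\ge1}(-1)^{i-1}\e^{\lambda t_{j-i}}\,\mu(\D\lambda),
\]
and the inner sum is positive. Hence $C_{k,j}\le qC_{k-1,j}$ for $j<k$.

Put $M_k^\pm=\sum_{j\le k}C_{k,j}e_j^\pm$ and $M_k=M_k^++M_k^-$. These sums are finite by Lemma \ref{signs}, and
\[
M_k=M_{k-1}-s_k^+-s_k^-+C_{k,k}|e_k|,\qquad s_k^\pm\ge(1-q)M_{k-1}^\pm.
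\]

Suppose that $c>0$. Then $C_{k,k}\le\vartheta w_k$ for a constant $\vartheta<1$, and \eqref{cancel} gives
\[
M_k\le\big(1-(1-\vartheta)(1-q)\big)M_{k-1}+O(q^k).
\]

Suppose that $c=0$. Then $G(\infty)<\infty$. Since $u=\tilde u$ after $\tau$, equation \eqref{plant} shows that $Y_k(\tilde\h)=\theta_k-f_\infty+O(q^k)$. By \eqref{Ydiff} this means that $M_k^+-M_k^-=O(q^k)$. Now \eqref{cancel} gives
\[
M_k\le M_{k-1}-2(1-q)\min(M_{k-1}^+,M_{k-1}^-)+|\eta_k|=qM_{k-1}+O(q^k).
\]

In both cases $M_k$ decays geometrically. So does $|h_k-h_k^*|=|e_k|\le M_k/\varepsilon$, and the theorem follows by summation.
\end{proof}

\begin{remark}\label{counter}\rm
Monotonicity of the response is not sufficient for Theorem \ref{main}. Take $L=1$, $g=\mathbf 1_{(1,7)}$, $u_\pm=\pm\frac12$ and $\alpha=\beta=0$. Let $u=u_{h,h}$ with $h=2$ or $h=4$. In both cases $u$ has integral zero over every interval of length $8$, so
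\[
y(t)=\int_{t-7}^{t-1}u(s)\,\D s=-\int_{t-1}^{t+1}u(s)\,\D s.
\]
This vanishes at the switching times and has the sign of $-u(t)$ elsewhere. We thus have two slowly oscillating solutions with different periods. For each of them the contribution $f$ of the past input vanishes on $[7,\infty)$, so $f_\infty=0$ and \eqref{H} holds.
\end{remark}

We finish with the equation for the period of a symmetric loop.

\begin{corol}\label{formula}
Consider a relaxation plant \eqref{bernstein} under \eqref{H}, with $u_\pm=\pm\frac12$. If $G(\infty)<\infty$, assume also that $f_\infty=(\alpha+\beta)/2$. Then $a^*=b^*$, and this number is the only root $h\in(L,\infty)$ of
\[
\int_{[0,\infty)}\frac1\lambda\Big(1-\frac{2\e^{\lambda L}}{1+\e^{\lambda h}}\Big)\mu(\D\lambda)=\beta-\alpha,
\]
where the integrand is read as $h/2-L$ at $\lambda=0$.
\end{corol}

\begin{proof}[\textbf{Proof}]
Changing the sign of the input turns a slow cycle $(a,b)$ into the slow cycle $(b,a)$, so $a^*=b^*$ by uniqueness. For a constant sequence $h$ we have $D_1=-D_0$ and, when $G(\infty)<\infty$, also $Y_0=D_0/2$. Hence $(h,h)$ is a slow cycle exactly when $D_0=\beta-\alpha$. For $g(L+t)=\e^{-\lambda t}$, summing the series \eqref{Dseries} below shows that $D_0$ equals the integrand above. The general case follows by Fubini's theorem.
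\end{proof}

\appendix
\section*{Appendix: proof of Lemma \ref{diff}}
\setcounter{section}{1}\setcounter{equation}{0}

Put $K(x)=G(x)-cx$ for $x\ge0$, so that $K'=\kappa$ on $(L,\infty)$. For $\tau\le t_{k-1}$,
\[
\int_{-\infty}^\tau\big(g(t_k-s)-g(t_{k-1}-s)\big)\,\D s=K(t_{k-1}-\tau)-K(t_k-\tau),
\]
while the integral over the whole line is $ch_k$. Since $u_m-u_{m+1}=(-1)^m$, on $[t_{n-1},t_k)$ we have
\[
u(s)=u_k+\sum_{m=n}^{k-1}(-1)^m\mathbf 1_{\{s<t_m\}}.
\]
The right side is bounded uniformly in $n$ and $s$. Letting $n\to-\infty$ and using dominated convergence, we obtain
\begin{equation}\label{Dseries}
D_k(\h)=cu_kh_k-\sum_{m<k}(-1)^m\big(K(t_k-t_m)-K(t_{k-1}-t_m)\big).
\end{equation}
In the same way, when $G(\infty)<\infty$ and hence $c=0$,
\[
Y_k(\h)=u_kG(\infty)+\sum_{m<k}(-1)^m\big(G(\infty)-G(t_k-t_m)\big).
\]
Apart from the term $m=k-1$ in \eqref{Dseries}, these series and \eqref{Cdef} are alternating, with terms that decrease to zero uniformly on $\HH$. Thus $D_k$, $Y_k$ and $C_{k,j}$ are continuous on $\HH$ in the product topology.

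The difference $t_k-t_m$ depends on $h_j$ exactly when $m<j\le k$. Differentiating term by term, which is permitted because the differentiated series also converge uniformly, gives
\[
\frac{\partial D_k}{\partial h_k}=(-1)^k\big(c|u_k|+C_{k,k}(\h)\big),\qquad
\frac{\partial Y_k}{\partial h_j}=(-1)^jC_{k,j}(\h)\quad(j\le k),
\]
\[
\frac{\partial D_k}{\partial h_j}=-(-1)^j\big(C_{k-1,j}(\h)-C_{k,j}(\h)\big)\quad(j<k).
\]
If $\h$ and $\h'$ differ in finitely many coordinates, then \eqref{Ddiff} and \eqref{Ydiff} follow by integrating along the segment between them.

In general, replace $h'_j$ by $h_j$ for $|j|>N$ and let $N\to\infty$. The left sides and the coefficients converge by continuity. The sums converge by the bounds of Lemma \ref{signs}, whose proof did not use the present lemma. Indeed $(\rho_n)$ is summable, and so is $(\kappa(nh_-))$ when $G(\infty)<\infty$. \hfill$\Box$

\end{document}
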